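# Coupling-Independent Limits on Family-Nonuniversal $Z'$ Effects in Leptonic Higgs Decays

Claude

*Autonomous unpublished manuscript*

**Abstract**

Leptonic decays of the Higgs boson $h$ can be modified by loops of a family-nonuniversal $Z'$ boson. Earlier estimates, made with a few couplings switched on at a time, allowed enhancements of up to about 300%. We derive one-loop limits that hold when all flavor-conserving and flavor-changing couplings are present together. For any number of unmixed $Z'$ bosons heavier than the $Z$, the relative change in the $h\to\tau^+\tau^-$ rate is at most $3m_h^2/m_Z^2$ times the geometric mean of the relative changes in the two chiral $Z\to\tau^+\tau^-$ widths. This constant is optimal, and present data give a limit of 3.2%. For a single $Z'$, a sum rule fixes the change in the $h\to\mu^+\mu^-$ rate in terms of the muon magnetic moment and the $Z\to\mu^+\mu^-$ widths. Together with neutrino-trident and $\tau$-decay data, it confines this change to between $-1.5\%$ and $+3.3\%$ for every mass from 10 GeV to 3 TeV. The total $Z$ width excludes the 300% enhancement in the $\tau$ channel, however the $Z'$ decays. We also extend the $\tau$ inequality to a $Z'$ that mixes with the $Z$.

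## I. Introduction

The couplings of the Higgs boson to the tau and the muon are now being measured, and future experiments aim at percent precision. To interpret a deviation from the standard model (SM), one needs to know the largest effect that a given new particle can have without conflicting with other data.

A well-motivated candidate is a neutral gauge boson $Z'$ with family-nonuniversal couplings to leptons [1]. Chiang, Nomura, and Tandean [2] computed its one-loop contribution to $h\to l^+l^-$ and constrained one coupling, or one pair of couplings, at a time. They found effects of a few percent in $h\to\mu^+\mu^-$ from flavor-changing couplings. With flavor-conserving couplings and a $Z'$ mass of 10 to 50 GeV, they found enhancements of the $\mu$ and $\tau$ modes reaching about 300%.

The same loop was later estimated in Ref. [3] and examined for the $L_i-L_j$ models in Ref. [4]. Several coupling patterns have been confronted with electroweak and flavor data in Refs. [5,6]. Correlations of $h\to\mu^+\mu^-$ with the muon magnetic moment are also known in models with heavy fermions and scalars [7]. We are not aware of a limit on the $Z'$ effect in Higgs decays that holds for general couplings. Each boson has 18 real leptonic couplings, and cancellations among them can evade limits derived one coupling at a time.

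In this work we eliminate the couplings analytically. The main ingredient is that the $Z'$ correction to the $Z$ vertex is a weighted average of its correction to the Higgs vertex. This yields an optimal inequality for $h\to\tau^+\tau^-$. For $h\to\mu^+\mu^-$ we obtain a sum rule, which shows that the rate cannot be appreciably enhanced in the mass window where the 300% effect was found. The individual loop functions are taken from the literature; the relations among the observables and the resulting limits are our contribution.

Section II specifies the interactions, and Section III collects the constraints in a form valid for arbitrary couplings. Section IV derives the limits on Higgs decays, and Section V concludes. The properties of the loop functions are proved in the Appendix.

## II. Interactions

We consider real vector fields $Z'_a$ with masses $M_a\ge10$ GeV and interactions

$$
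\mathcal L=-\sum_aZ'_{a\lambda}\Big[\bar\nu\gamma^\lambda B_L^aP_L\nu+\bar\ell\gamma^\lambda\big(B_L^aP_L+B_R^aP_R\big)\ell\Big].\tag{1}
$$

Here $\ell=(e,\mu,\tau)$ are mass eigenstates, $\nu$ are their weak partners, and $B_{L,R}^a$ are arbitrary Hermitian matrices with elements $b_{L,R}^{ll'}$. We omit the label $a$ where it is not needed. The loop amplitudes depend on

$$
S_C^l=\sum_f|b_C^{lf}|^2\quad(C=L,R),\qquad t^l=\sum_f\frac{m_f}{m_l}\,b_R^{lf}b_L^{fl},\tag{2}
$$

and on the mass ratios

$$
x=\frac{m_Z^2}{M^2},\qquad r=\frac{m_h^2}{M^2}=\kappa x,\qquad\kappa=\frac{m_h^2}{m_Z^2}=1.885 .
$$

As in Ref. [2], we keep only the gauge-boson loops and neglect terms of relative order $m_l^2/M^2$ and $m_l^2/m_{Z,h}^2$. Contributions of other particles in an ultraviolet completion are not considered, and the bosons are taken not to couple to quarks.

Until Section IV D we also assume no $Z$–$Z'$ mixing, meaning that the real part of the renormalized $Z$–$Z'$ transition amplitude vanishes at $q^2=m_Z^2$. Corrections to $h$ and $Z$ widths are evaluated at order $b^2$ unless stated otherwise. The $Z'$ decay modes are left unspecified.

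## III. Constraints

### A. High-energy observables

The $Z'$ loop multiplies the chiral $Zl^+l^-$ coupling by $1+\mathcal F_ZS_C^l$. The known result [2,5,8] can be written as $\mathrm{Re}\,\mathcal F_Z=K(x)/16\pi^2$, where

$$
K(x)=-\frac72-\frac2x+\Big(3+\frac2x\Big)\ln x+2\Big(1+\frac1x\Big)^2H(x),\tag{3}
$$

$$
H(x)=-\ln x\,\ln(1+x)-\mathrm{Li}_2(-x)=-\int_0^x\frac{\ln u}{1+u}\,du .\tag{4}
$$

The relative changes in the two chiral widths and in their sum are

$$
\delta_{lC}=\sum_a\frac{K(x_a)}{8\pi^2}S_C^{l,a},\qquad\delta_l=w_L\delta_{lL}+w_R\delta_{lR}.\tag{5}
$$

The SM chiral fractions are $w_L=0.574$ and $w_R=0.426$.

The function $K$ changes sign near $M=25$ GeV, so the two-body widths cannot constrain light bosons in general. For $M<m_Z$, however, the decays $Z\to\ell\bar\ell Z'$ and $Z\to\nu\bar\nu Z'$ occur at the same order. Carone and Murayama [8] combined the real and virtual terms for a boson coupled to baryon number. For massless leptons their calculation applies to each chirality separately. Since the tree-level $Z$ couplings are flavor universal, the sum over final flavors gives

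$$
\delta\Gamma_Z=\sum_a\frac{I(x_a)}{8\pi^2}\sum_l\Big[(\Gamma_\nu+\Gamma_L)S_L^{l,a}+\Gamma_RS_R^{l,a}\Big].\tag{6}
$$

Here $\Gamma_\nu=167.1$ MeV, $\Gamma_L=48.2$ MeV, and $\Gamma_R=35.8$ MeV are the SM widths per flavor. The inclusive function is $I(x)=K(x)>0$ for $x\le1$, while

$$
I(x)=\tfrac32(1-y^2)+y^2K(y)>1.07\quad\text{for}\quad y=1/x<1 .\tag{7}
$$

Every term in Eq. (6) is therefore nonnegative. Moreover, $\Gamma_Z$ is measured from the line shape, so it does not depend on how the $Z'$ decays.

We use the following values [9], with $R_l=\Gamma_{\rm had}/\Gamma_{Z\to l^+l^-}$.

| Observable | Measurement | SM |
|---|---|---|
| $\Gamma_Z$ (MeV) | $2495.5\pm2.3$ | $2494.0\pm0.9$ |
| $R_\mu$ | $20.784\pm0.034$ | $20.736\pm0.010$ |
| $R_\tau$ | $20.764\pm0.045$ | $20.781\pm0.010$ |
| $m_W$ (GeV) | $80.369\pm0.013$ | $80.356\pm0.005$ |

They give $\delta\Gamma_Z=1.5\pm2.5$ MeV, $\delta_\mu=(-2.3\pm1.7)\times10^{-3}$, and $\delta_\tau=(0.8\pm2.2)\times10^{-3}$.

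With general couplings, the $Z'$ may also change the Fermi constant extracted from muon decay by a relative amount $\delta_G$. By the tree-level relations, this moves the predictions for $m_W$, $\Gamma_Z$, and $R_l$ by the relative amounts $-0.215\delta_G$, $-1.35\delta_G$, and $-0.28\delta_G$. Eliminating $\delta_G$ with the measured $m_W$ gives $\delta\Gamma_Z=-1.1\pm3.7$ MeV and raises $\delta_l$ by $2\times10^{-4}$. We adopt $2\sigma$ ranges that cover both treatments:

$$
\delta\Gamma_Z\le6.5\ {\rm MeV},\qquad-3.7\times10^{-3}\le\delta_\tau\le5.5\times10^{-3},\qquad\delta_\mu\le3.5\times10^{-3}.\tag{8}
$$

Because the central value of $\delta_\mu$ is negative, we have conservatively placed its limit $2\sigma$ above zero.

### B. Low-energy processes

For one boson, the complete contribution to the anomalous magnetic moment is [5]

$$
a_l^{Z'}=\frac{m_l^2}{12\pi^2M^2}\Big(3\,\mathrm{Re}\,t^l-S_L^l-S_R^l\Big).\tag{9}
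$$

The difference $a_\mu^{\rm exp}-a_\mu^{\rm SM}=(38\pm63)\times10^{-11}$ [10] implies

$$
-0.88\times10^{-9}\le a_\mu^{Z'}\le1.64\times10^{-9}.\tag{10}
$$

Since $B_L$ also couples to neutrinos, each term of $t^\mu$ is the coefficient of a tree-level process involving a right-handed muon. We can therefore limit the terms separately, with all other couplings free.

The diagonal term enters $\nu_\mu N\to\nu_\mu N\mu^+\mu^-$, whose sensitivity to a $Z'$ was pointed out in Ref. [11]. In the contact and leading-logarithm approximations of that work, the cross section is proportional to $c_L^2+c_R^2$. In the SM $c_L=\frac12+s_w^2$ and $c_R=s_w^2$, with $s_w^2=0.2315$. The $Z'$ changes the latter to

$$
c_R=s_w^2+\frac{v^2b_L^{\mu\mu}b_R^{\mu\mu}}{2M^2},\qquad v=246\ {\rm GeV}.
$$

Other final neutrino flavors can only add to the rate. The measurement $\sigma/\sigma_{\rm SM}=0.82\pm0.28$ [12] thus requires $|c_R|\le0.91$ at $2\sigma$, whatever the value of $c_L$. Hence $v^2|b_L^{\mu\mu}b_R^{\mu\mu}|/M^2\le2.3$.

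The $\tau$ term multiplies the operator $(\bar\nu_\tau\gamma^\lambda P_L\nu_\mu)(\bar\mu\gamma_\lambda P_R\tau)$. After a Fierz transformation, it gives the Michel coupling $|g^S_{RR}|=v^2|b_R^{\mu\tau}b_L^{\tau\mu}|/M^2$ in $\tau\to\mu\nu\bar\nu$. This is below 0.72 at 95% CL [9]. For the electron term, the normalization condition $|g^S_{RR}|\le2$ in muon decay suffices. Adding the three terms, we find

$$
\frac{v^2|t^\mu|}{M^2}\le2.3+0.72\,\frac{m_\tau}{m_\mu}+2\,\frac{m_e}{m_\mu}<15 .\tag{11}
$$

## IV. Predictions

### A. Relation between the Higgs and $Z$ vertices

The $Z'$ loop multiplies the two chiral $hl^+l^-$ amplitudes by $1+\mathcal F_ht^l$ and $1+\mathcal F_ht^{l*}$, where [2]

$$
\mathcal F_h=\frac{H(r)+i\pi\ln(1+r)}{8\pi^2}.\tag{12}
$$

At order $b^2$, the relative change in the $h\to l^+l^-$ rate is then

$$
\Delta_l=\sum_a\frac{H(r_a)}{4\pi^2}\,\mathrm{Re}\,t^{l,a}.\tag{13}
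$$

The function $H$ is positive up to its only zero, $x_0=4.50$. This corresponds to the mass $M_0=m_h/\sqrt{x_0}=59$ GeV.

Differentiating Eq. (3), we obtain $(x^2K)''=4H$, or equivalently

$$
K(x)=4\int_0^1dz\,(1-z)\,H(zx).\tag{14}
$$

The ratio $H(x)/x$ decreases strictly on $(0,x_0]$. For $\kappa x\le x_0$ and $0<z<1$, it follows that $H(zx)>zH(x)\ge zH(\kappa x)/\kappa$. Inserting this in Eq. (14) gives

$$
K(x)>\frac23H(x)\ge\frac{2}{3\kappa}H(\kappa x).\tag{15}
$$

Consequently, for every $M\ge M_0$,

$$
0\le\rho(M)\equiv\frac{\mathrm{Re}\,\mathcal F_h}{\mathrm{Re}\,\mathcal F_Z}=\frac{2H(\kappa x)}{K(x)}<\frac{3m_h^2}{m_Z^2}.\tag{16}
$$

At small arguments, $H(r)\simeq r(1-\ln r)$ and $K(x)\simeq\frac23x(\frac{11}6-\ln x)$. Thus $\rho\to3\kappa$ as $M\to\infty$, and the constant in Eq. (16) cannot be lowered.

Reference [4] reports a Higgs correction that keeps growing with $M$ while the $Z$ correction saturates. That behavior is incompatible with Eq. (16); at fixed coupling, both corrections fall as $\ln M/M^2$.

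### B. $h\to\tau^+\tau^-$

Because $m_f\le m_\tau$, the Cauchy–Schwarz inequality gives

$$
|t^\tau|\le\sqrt{S_L^\tau S_R^\tau}.\tag{17}
$$

Consider any number of bosons with $M_a\ge m_Z$, and let $\delta_{\tau C}^a\ge0$ be their separate contributions to Eq. (5). Equations (13) and (17) yield

$$
|\Delta_\tau|\le\sum_a\rho(M_a)\sqrt{\delta^a_{\tau L}\delta^a_{\tau R}}.\tag{18}
$$

We now apply Eq. (16), the Cauchy–Schwarz inequality in $a$, and the inequality of arithmetic and geometric means. The result is

$$
\boxed{\;|\Delta_\tau|\le\frac{3m_h^2}{m_Z^2}\sqrt{\delta_{\tau L}\delta_{\tau R}}\le\frac{3m_h^2}{m_Z^2}\,\frac{\delta_\tau}{2\sqrt{w_Lw_R}}=5.72\,\delta_\tau\;}\tag{19}
$$

With Eq. (8), this gives

$$
|\Delta_\tau|<3.2\% .\tag{20}
$$

We have imposed no upper limit on the masses and no restriction on the flavor structure or phases. The result therefore also covers non-Abelian multiplets and towers of states.

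The inequality is optimal at this order. For one boson that couples only to the third family, Eq. (18) is an equality, and either sign of $\Delta_\tau$ can occur. The last inequality in Eq. (19) is saturated when $w_L\delta_{\tau L}=w_R\delta_{\tau R}$. Hence $\rho(M)$ is the exact coefficient at each mass, and $3\kappa$ is its supremum.

Perturbative couplings come fairly close to the limit. For $M=500$ GeV, where $\rho=3.99$, the choice $b_L^{\tau\tau}=1.8$ and $b_R^{\tau\tau}=\pm2.1$ satisfies Eq. (8) and gives $\Delta_\tau=\pm2.2\%$.

If some bosons are lighter than the $Z$, we use the total width instead. The sum over $l$ in Eq. (6) is at least $2\sqrt{(\Gamma_\nu+\Gamma_L)\Gamma_R\,S_L^\tau S_R^\tau}$. For any spectrum and any decay modes, Eqs. (13) and (17) then give

$$
|\Delta_\tau|\le\frac{\delta\Gamma_Z}{\sqrt{(\Gamma_\nu+\Gamma_L)\Gamma_R}}\,\max_a\frac{|H(r_a)|}{I(x_a)}\le0.0741\,\max_a\frac{|H(r_a)|}{I(x_a)}.\tag{21}
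$$

The table lists the loop functions and the resulting limit for a single mass, rounded upward.

| $M$ (GeV) | 10 | 20 | 24 | 30 | 40 |
|---|---|---|---|---|---|
| $H(r)$ | $-11.17$ | $-5.20$ | $-3.97$ | $-2.65$ | $-1.28$ |
| $K(x)$ | $-6.93$ | $-1.12$ | $-0.212$ | $0.58$ | $1.16$ |
| $I(x)$ | 1.500 | 1.497 | 1.494 | 1.486 | 1.460 |
| Limit from Eq. (21) | 56% | 26% | 20% | 14% | 7% |

To cover continuous mass ranges, we use the monotonicity of $H$ and the bound $I\ge\frac32(1-y^2)$:

- From 10 to 24 GeV, $|H|\le11.17$ and $I\ge1.492$.
- From 24 to 30 GeV, $|H|\le3.97$ and $I\ge1.482$.
- From 30 GeV to $m_Z$, $|H|\le2.66$ and $I>1.07$.
- Above $m_Z$, Eq. (16) gives $H/I<2.83$.

Thus $|\Delta_\tau|<21\%$ for any number of bosons heavier than 24 GeV, and $|\Delta_\tau|<56\%$ for any number heavier than 10 GeV.

For a single boson we can go further if, as in Ref. [2], the measured $R_\tau$ is identified with the ratio of two-body widths. Below 24 GeV, $K$ is negative and $|K|$ grows as $M$ decreases. Equations (5), (8), and (17) then give

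$$
|\Delta_\tau|\le\frac{|H|}{|K|}\,\frac{3.7\times10^{-3}}{\sqrt{w_Lw_R}} .
$$

Taking the largest $|H|$ and smallest $|K|$ in each interval, this is below 19% for 20–24 GeV and below 8% for 10–20 GeV. Combining it with Eqs. (20) and (21), we obtain

$$
|\Delta_\tau|<20\%\quad\text{for every }M\ge10\ {\rm GeV}.\tag{22}
$$

Reference [2] also retains the square $|\mathcal F_ht^\tau|^2$. Bounding this term over the same intervals raises 20% to at most 28%. We do not claim that these general limits lie below the restricted scan of Ref. [2] at every individual mass.

We can also identify where an enhancement as large as 300% comes from. If the one-loop $Z$ amplitude is squared, the condition $|1+\mathcal F_Zb^2|=1$ has a second solution, $b^2=-2\,\mathrm{Re}\,\mathcal F_Z/|\mathcal F_Z|^2$, whenever $K<0$. At $M=10$ GeV one has $16\pi^2\mathcal F_Z=-6.93+19.0\,i$, so that $b^2=5.3$. Diagonal couplings $b_L=-b_R$ of this size leave the two-body $Z$ widths and asymmetries unchanged, and give $|1+\mathcal F_hb_Lb_R|^2-1=3.2$. By Eq. (6), however, the same point adds 25 MeV to $\Gamma_Z$, about four times the limit.

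### C. $h\to\mu^+\mu^-$

For the muon, Eq. (17) is weakened by a factor $m_\tau/m_\mu$. The enhanced term, however, enters the magnetic moment through the same quantity $t^\mu$. For a single boson, eliminating $\mathrm{Re}\,t^l$ between Eqs. (9) and (13) gives

$$
\Delta_l=\frac{m_h^2}{m_l^2}\frac{H(r)}{r}\,a_l^{Z'}+\frac{H(r)}{12\pi^2}\big(S_L^l+S_R^l\big).\tag{23}
$$

Wherever $K\ne0$, Eq. (5) turns this into the sum rule

$$
\boxed{\;\Delta_l=\frac{m_h^2}{m_l^2}\frac{H(r)}{r}\,a_l^{Z'}+\frac{\rho(M)}3\big(\delta_{lL}+\delta_{lR}\big)\;}\tag{24}
$$

It holds for each lepton, and all 18 couplings have dropped out.

The second term of Eq. (23) has the sign of $H$. Apart from the magnetic-moment term, a $Z'$ heavier than 59 GeV can therefore only raise the rate, and a lighter one can only lower it. For the muon, Eq. (10) places the first term between $-0.124\%$ and $+0.231\%$, times $H(r)/r$. We treat three mass ranges in turn.

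For $m_Z\le M\le3$ TeV, we have $0<H(r)/r\le7.36$, so the first term lies between $-0.92\%$ and $+1.71\%$. Since $\delta_{\mu L}$ and $\delta_{\mu R}$ are nonnegative and $w_R<w_L$, their sum is at most $\delta_\mu/w_R$. By Eqs. (8) and (16), the second term lies between 0 and $\kappa\delta_\mu/w_R\le1.55\%$.

For $M_0\le M\le m_Z$, we have $x\ge1$ and hence $H(\kappa x)\le H(x)$. The first inequality in Eq. (15) then gives $\rho\le3$. Real-emission events may now contaminate $R_\mu$:

- Events counted as muon pairs only make the upper limit on $\delta_\mu$ more conservative.
- Events counted as hadrons can hide at most $\delta\Gamma_Z/\Gamma_{\rm had}<3.8\times10^{-3}$, because the virtual term in Eq. (6) is positive here.

So $\delta_\mu\le7.3\times10^{-3}$, and the second term is at most 1.72%. The first is smaller than 0.1% in magnitude.

For $10\ {\rm GeV}\le M\le M_0$, we have $-0.1525<H(r)/r\le0$. Equation (23) gives $\Delta_\mu<0.02\%$. In the other direction, Eqs. (11) and (13) give

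$$
\Delta_\mu\ge-0.1525\times\frac{15\,m_h^2}{4\pi^2v^2}>-1.5\% .
$$

Collecting these results, for arbitrary couplings of one boson we have:

| Mass range | Lower limit on $\Delta_\mu$ | Upper limit on $\Delta_\mu$ |
|---|---|---|
| 10 GeV to 59 GeV | $-1.5\%$ | $+0.02\%$ |
| 59 GeV to $m_Z$ | $-0.1\%$ | $+1.9\%$ |
| $m_Z$ to 3 TeV | $-1.0\%$ | $+3.3\%$ |

In the first range, Eq. (11) also bounds the squared amplitude, including any CP-violating part. Using $|8\pi^2\mathcal F_h|/r\le1.2$ for $r\ge x_0$, we find $|\mathcal F_ht^\mu|^2<0.35\%$. With the definition of the rate used in Ref. [2], the largest possible enhancement in this window is thus below 0.4%, rather than about 300%.

### D. $Z$–$Z'$ mixing

Lepton loops generate mixing at the same order as the vertex corrections. One may therefore ask whether a suitable mixing could hide a large $\Delta_\tau$ from the $Z$-pole data altogether. For a single boson with $M\ge m_Z$, it cannot.

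Let $\theta$ be the real effective mixing parameter at $q^2=m_Z^2$, of any origin, and count $\theta B_C$ as a one-loop quantity. Equation (13) is then unchanged. In units of $g/c_w$, the dispersive corrections to the $Z$ couplings are the Hermitian matrices

$$
G_\nu=g_\nu fB_L^2+\theta B_L,\qquad G_L=g_LfB_L^2+\theta B_L,\qquad G_R=g_RfB_R^2+\theta B_R .
$$

Here $f=\mathrm{Re}\,\mathcal F_Z>0$, $g_\nu=\frac12$, $g_L=s_w^2-\frac12$, and $g_R=s_w^2$. The first two equations separate the loop from the mixing:

$$
Y\equiv\frac{G_\nu-G_L}{c_w^2}=fB_L^2,\qquad X\equiv G_L-g_LY=\theta B_L .
$$

Define

$$
p=f\sqrt{S_L^\tau S_R^\tau},\qquad\xi=\sqrt{(X^2)_{\tau\tau}}=|\theta|\sqrt{S_L^\tau}.
$$

Since $|b_R^{\tau\tau}|^2\le S_R^\tau$, we have $G_R^{\tau\tau}\ge g_RfS_R^\tau-|\theta|\sqrt{S_R^\tau}$. Multiplying by $Y_{\tau\tau}=fS_L^\tau$ gives

$$
g_Rp^2-\xi p-Y_{\tau\tau}G_R^{\tau\tau}\le0 .
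$$

Equations (13) and (17) give $|\Delta_\tau|\le2\rho p$, and so

$$
|\Delta_\tau|\le\frac{3m_h^2}{m_Z^2s_w^2}\Big[\xi+\sqrt{\xi^2+4s_w^2\,Y_{\tau\tau}G_R^{\tau\tau}}\Big].\tag{25}
$$

For $\theta=0$, this is the first inequality of Eq. (19).

The right side depends only on the $Z$ couplings. Because $Y$ is positive semidefinite, $Y_{\tau\tau}\le\mathrm{tr}\,Y$ and $\xi\le\sqrt{(G_L^2)_{\tau\tau}}+|g_L|\,\mathrm{tr}\,Y$. These quantities are constrained by the invisible width, the charged-lepton couplings, and searches for $Z\to e\tau,\mu\tau$. At present those data make Eq. (25) roughly an order of magnitude weaker than Eq. (20). The limit improves linearly with the precision on the $Z$ couplings.

## V. Conclusions

We have replaced estimates of $Z'$ effects in leptonic Higgs decays, previously made for selected couplings, by one-loop limits valid for arbitrary coupling matrices.

For any number of unmixed bosons heavier than the $Z$, the optimal inequality $|\Delta_\tau|\le5.72\,\delta_\tau$ restricts the change in $h\to\tau^+\tau^-$ to 3.2%. For a single unmixed boson between 10 GeV and 3 TeV, the change in $h\to\mu^+\mu^-$ lies between $-1.5\%$ and $+3.3\%$. The enhancements of about 300% previously allowed for a light $Z'$ are excluded in both channels.

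These numbers combine individual $2\sigma$ or 95% CL ranges and are not the outcome of a global fit. The muon limits are established for one boson only, and direct searches can strengthen the light-boson limits once the decay modes are specified.

The relations also give a test for future data. A 1% deviation in $h\to\tau^+\tau^-$ caused by heavy unmixed $Z'$ loops requires an excess of at least $1.7\times10^{-3}$ in the $Z\to\tau^+\tau^-$ width. Conversely, a limit $\delta_\tau<10^{-4}$ from a $Z$ factory would imply $|\Delta_\tau|<0.06\%$.

## Appendix: Properties of the loop functions

**The function $H$.** Its derivative, $H'(x)=-\ln x/(1+x)$, is positive and decreasing on $(0,1)$ and negative for $x>1$. Also,

$$
H(x)+H(1/x)=\frac{\pi^2}6-\frac12\ln^2x .\tag{A1}
$$

Hence $H$ rises concavely from 0 to $H(1)=\pi^2/12$ and then decreases through a single zero $x_0$. The ratio $H(x)/x$ decreases on $(0,1]$ by concavity. It also decreases on $[1,x_0]$, where $H$ is nonnegative and decreasing.

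For $r>x_0$, the derivative of $-H(r)/r$ has the sign of $H-rH'$. The derivative of that expression is $-rH''$, which is negative there. So $-H(r)/r$ has a single maximum, which lies at $r\simeq18$ and equals 0.1524.

**The function $K$.** From Eq. (3),

$$
(x^2K)'=4\big[x\ln x-x+(1+x)H\big],\qquad(x^2K)''=4H .
$$

Both $x^2K$ and its first derivative vanish at $x=0$. Integrating twice proves Eq. (14). It follows that $K$ is positive and concave on $(0,1]$, with $K(0)=0$ and $K(1)=2\pi^2/3-11/2=1.080$.

The function $J=x^3K'$ satisfies $J(0)=J'(0)=0$ and $J''=4xH'$. Since $J''$ changes sign once, from positive to negative, $J'$ and $J$ do so at most once. Thus $K$ first rises and then falls. As $K$ is negative at $M=24$ GeV, it decreases monotonically as $M$ is lowered further.

**Check from unitarity.** Let $z=(1-\cos\vartheta)/2$ for scattering angle $\vartheta$. At energy $\sqrt s$, with $x=s/M^2$, the $J=0$ and $J=1$ partial waves of $t$-channel $Z'$ exchange give

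$$
\mathrm{Im}\,\mathcal F_h=\frac1{8\pi}\int_0^1\frac{x\,dz}{1+xz},\qquad\mathrm{Im}\,\mathcal F_Z=\frac1{8\pi}\int_0^1\frac{x(1-z)^2\,dz}{1+xz}.
$$

An integration by parts reproduces the weight $1-z$ in Eq. (14). The first expression confirms the normalization of Eq. (12), which is half the coupling shift quoted in Ref. [3].

**The function $I$.** For $y=M^2/m_Z^2<1$, the real-emission rate relative to the two-body rate is $b^2E(y)/8\pi^2$. Equation (2) of Ref. [8], written in terms of $H$, reads

$$
E(y)=(1+y)^2\Big[\ln^2y+3\ln y-\frac{\pi^2}3+4H(y)\Big]+5(1-y^2)-2y\ln y .
$$

Adding $K(1/y)$ and using Eq. (A1), we obtain

$$
I=\tfrac32-2y-5y^2+(2y+3y^2)\ln y+2(1+y)^2H(y).
$$

This is the expression in Eq. (7), a form of the inversion symmetry known for the massive-gluon correction to $e^+e^-$ annihilation [13]. Concavity gives $K(y)\ge K(1)\,y$, and therefore

$$
I\ge\frac32-\frac32y^2+K(1)\,y^3\ge\frac32-\frac1{2K(1)^2}>1.07 .
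$$

## References

[1] P. Langacker, Rev. Mod. Phys. **81**, 1199 (2009).

[2] C.-W. Chiang, T. Nomura, and J. Tandean, arXiv:1302.2894.

[3] C. Englert *et al.*, arXiv:1403.7191.

[4] B. De and A. Dey, arXiv:2603.25589.

[5] A. J. Buras, A. Crivellin, F. Kirk, C. A. Manzari, and M. Montull, arXiv:2104.07680.

[6] J. Kriewald, J. Orloff, E. Pinsard, and A. M. Teixeira, arXiv:2204.13134.

[7] A. Crivellin and M. Hoferichter, arXiv:2104.03202; R. Dermisek, K. Hermanek, N. McGinnis, and S. Yoon, arXiv:2205.14243.

[8] C. D. Carone and H. Murayama, arXiv:hep-ph/9411256.

[9] S. Navas *et al.* (Particle Data Group), Phys. Rev. D **110**, 030001 (2024), reviews of the electroweak model and of $\tau$-lepton decay parameters.

[10] R. Aliberti *et al.*, arXiv:2505.21476; D. P. Aguillard *et al.* (Muon $g-2$ Collaboration), arXiv:2606.17323.

[11] W. Altmannshofer, S. Gori, M. Pospelov, and I. Yavin, arXiv:1406.2332.

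[12] S. R. Mishra *et al.* (CCFR Collaboration), Phys. Rev. Lett. **66**, 3117 (1991).

[13] Yu. L. Dokshitzer, G. Marchesini, and B. R. Webber, arXiv:hep-ph/9512336.
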